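\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M_1}
\newcommand{\tl}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting ergodic measures on Bratteli diagrams]{Counting ergodic invariant measures on Bratteli diagrams: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezuglyi, Karpel and Kwiatkowski described the stochastic incidence matrices of a finite rank Bratteli diagram with exactly $l$ ergodic invariant probability measures. We derive their theorem from one diagonal argument and the definition of an extreme point. Two of its hypotheses, nonsingularity of the matrices and regular vanishing of their blocks, are not needed. We also give short proofs of their criterion of unique ergodicity and of their second main theorem, which lists the ergodic measures for a class of diagrams of arbitrary rank. All proofs are self-contained.
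\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bratteli introduced his diagrams in \cite{Bra72} as a tool for classifying approximately finite $C^*$-algebras. Through the work of Vershik \cite{Ver81} and of Herman, Putnam and Skau \cite{HPS92}, they became standard models in ergodic theory and Cantor dynamics. In such a model, the invariant measures of a system appear as measures on the path space of a diagram $B$ that are invariant under tail equivalence. The simplex $\M(B)$ of these probability measures is determined by a sequence $(F_n)$ of stochastic matrices attached to $B$. One would like to read the number of ergodic measures from this sequence.

Stationary diagrams were treated in \cite{BKMS10}, finite rank diagrams in \cite{BKMS13}, and extensions of measures from subdiagrams in \cite{ABKK17}; see \cite{BK19} for a survey. Building on this work, Bezuglyi, Karpel and Kwiatkowski \cite{BKK19} proved three theorems. Their Theorem 3.1 characterizes unique ergodicity. Their Theorem 4.9 (main theorem I) says that, for a finite rank diagram with $l$ ergodic measures, telescoping makes $l$ diagonal blocks appear in $F_n$. Each block has nearly equal rows and loses only a summable amount of mass. Their Theorem 5.4 (main theorem II) goes in the opposite direction: it recovers the ergodic measures from a block structure, in arbitrary rank.

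We reprove these results as Theorems \ref{thm:unique}, \ref{thm:I} and \ref{thm:II}. In main theorem I we drop the assumptions that the matrices are nonsingular and have regularly vanishing blocks. In main theorem II we drop condition (e1.2) of \cite{BKK19}.

The proof of main theorem I runs as follows. Along a subsequence of levels, each of the $k$ vertices $v$ defines a limit measure $\nu_v$. Every invariant measure is an average of the $\nu_v$, with weights given by the limiting masses of its towers. An ergodic measure $\mu$ is extreme, so its mass concentrates on the vertices with $\nu_v=\mu$. These vertices form the block of $\mu$, and telescoping makes all errors summable. This replaces the analysis of nested simplices in \cite[Lemma 2.10, Theorems 4.4 and 4.5, Corollary 4.7]{BKK19} and the iterated estimates that follow it. For main theorem II, the Borel--Cantelli lemma shows that almost every path eventually stays in one of the prescribed subdiagrams.

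The ingredients have a long history. In probabilistic terms, $\M(B)$ is the set of absolute probability sequences of a non-homogeneous Markov chain; compare \cite{Ren17}. The diagonal construction of such sequences, and the fact that uniqueness amounts to the merging of rows, go back to Kolmogorov \cite{Kol36}. Subsequential limits of the matrix products were used by Blackwell \cite{Bla45}, Pullman \cite{Pul66} and Cohn \cite{Coh89}. Lemmas \ref{lem:limit} and \ref{lem:generators} below belong to this line of work. It led to the decomposition--separation theorem \cite{Son08}, whose classes are matched with the vertices of a limiting polytope in \cite{BM13}. For Bratteli diagrams, disjoint sets of vertices carrying the ergodic measures were found in \cite[Theorem 3.3]{BKMS13}. Similar partitions occur for folding sequences in Outer space \cite{NPR14}.

The arguments closest to ours are Blackwell's and that of Bestvina, Field and Kwak \cite{BFK24}. They pass to a second limit, which is an idempotent matrix, or a retraction of the simplex, and then study its structure. We stop at the first limit, where extremality already gives the partition. Our contribution is this shortened route to the theorems of \cite{BKK19}, together with the weaker hypotheses. None of the results just mentioned is used in the proofs.

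Section \ref{sec:basics} fixes notation and proves the elementary facts that we need. Section \ref{sec:unique} deals with unique ergodicity. The two main theorems are proved in Sections \ref{sec:finite} and \ref{sec:arbitrary}, and the latter also contains the converse of main theorem I. Section \ref{sec:examples} gives two examples.

\section{Basics on Bratteli diagrams and invariant measures}\label{sec:basics}

\subsection{Definitions and notation}

A \emph{Bratteli diagram} $B$ has finite nonempty levels $V_0=\{v_0\},V_1,V_2,\dots$, and $\tl f^{(n)}_{vw}$ edges from $w\in V_n$ to $v\in V_{n+1}$. Every vertex emits an edge, and every vertex other than $v_0$ receives one. (The first requirement plays no role below, since a vertex lying on no infinite path just gets measure zero.) If the numbers $|V_n|$ are bounded, the \emph{rank} of $B$ is the least value that they take infinitely often.

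Let $X_B$ be the compact space of infinite paths starting at $v_0$, and let $\tau_n(x)\in V_n$ be the vertex visited by $x$ at level $n$. A finite path $e$ starting at $v_0$ defines a cylinder $[e]\subset X_B$. The \emph{height} $h^{(n)}_w$ is the number of paths from $v_0$ to $w\in V_n$. For $n\ge1$, the \emph{stochastic incidence matrix} $F_n$ has entries
\[
 f^{(n)}_{vw}=\frac{\tl f^{(n)}_{vw}\,h^{(n)}_w}{h^{(n+1)}_v},
 \qquad v\in V_{n+1},\ w\in V_n .
\]
For $m>n$ put $G_{m,n}=F_{m-1}\cdots F_n$. We denote the $v$-th rows of $F_n$ and $G_{m,n}$ by $f^{(n)}_v$ and $g^{(m,n)}_v$. All vectors are rows, and we write
\[
 \|q\|=\sum_w|q_w|,\qquad q(W)=\sum_{w\in W}q_w .
\]
Note that $\|qF\|\le\|q\|$ for every stochastic matrix $F$. A maximum over the empty set is $0$.

\emph{Telescoping} to levels $0<n_1<n_2<\cdots$ means keeping only $V_0$ and these levels, with the paths between consecutive ones as new edges. This does not change the path space or the heights. The intermediate heights cancel in $G_{m,n}$, so the new stochastic incidence matrices are $G_{n_{t+1},n_t}$.

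\subsection{Invariant measures}

Two infinite paths are \emph{tail equivalent} if they agree from some level on. A Borel measure on $X_B$ is \emph{invariant} if it is preserved by every map that swaps two cylinders ending at the same vertex by exchanging their initial segments. These swaps generate a countable group whose orbits are the tail classes. A probability measure is invariant exactly when $\mu([e])$ depends only on the end vertex of $e$.

We write $\M(B)$ for the set of invariant probability measures; it is unchanged by telescoping. A measure in $\M(B)$ is \emph{ergodic} if every Borel union of tail classes has measure $0$ or $1$. In \cite{BKK19} all tail classes are assumed infinite, which forces these measures to be non-atomic. We do not need that assumption.

For $\mu\in\M(B)$, let $\mu^{(n)}$ be the vector of tower masses
\[
 \mu^{(n)}_w=\mu(\tau_n=w),\qquad w\in V_n .
\]
The next lemma is standard (see \cite{BKMS10,Phe01}), and we include the proof for completeness.

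\begin{lemma}\label{lem:basic}
\textup{(i)} The map $\mu\mapsto(\mu^{(n)})_{n\ge1}$ is an affine bijection from $\M(B)$ onto the set of sequences of probability vectors with $q^{(n)}=q^{(n+1)}F_n$. Moreover,
\begin{equation}\label{eq:joint}
 \mu(\tau_{n+1}=v,\ \tau_n=w)=\mu^{(n+1)}_v f^{(n)}_{vw}.
\end{equation}

\textup{(ii)} The ergodic measures are the extreme points of $\M(B)$.
\end{lemma}

\begin{proof}
(i) A cylinder ending at $v\in V_n$ has measure $\mu^{(n)}_v/h^{(n)}_v$, so the vectors determine $\mu$. The event in \eqref{eq:joint} consists of $\tl f^{(n)}_{vw}h^{(n)}_w$ cylinders ending at $v\in V_{n+1}$. This gives \eqref{eq:joint}, and summing over $v$ gives $\mu^{(n)}=\mu^{(n+1)}F_n$. Conversely, the relation $q^{(n)}=q^{(n+1)}F_n$ says that the cylinder masses $q^{(n)}_v/h^{(n)}_v$ are consistent. They therefore define an invariant probability measure.

(ii) If an invariant set has measure strictly between $0$ and $1$, conditioning on it and on its complement shows that $\mu$ is not extreme. Now let $\mu$ be ergodic and $\mu=t\nu+(1-t)\nu'$, with $0<t<1$ and $\nu,\nu'\in\M(B)$. The density $d\nu/d\mu$ is almost everywhere invariant under the countable group generated by the swaps. Hence it is constant, and $\nu=\mu$.
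\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:limit}
Suppose that a vertex $v_m\in V_m$ is given for each $m$ in an infinite set of levels. Then there are an infinite subset $N$ of these levels and a measure $\nu\in\M(B)$ such that, for every $n$,
\[
 g^{(m,n)}_{v_m}\longrightarrow\nu^{(n)}\qquad(m\to\infty,\ m\in N).
\]
In particular, $\M(B)\neq\emptyset$.
\end{lemma}

\begin{proof}
By compactness and a diagonal argument, the limits exist for all $n$ along some $N$. The identity $g^{(m,n)}_{v_m}=g^{(m,n+1)}_{v_m}F_n$ passes to the limit, so Lemma \ref{lem:basic}(i) applies.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $W_n\subset V_n$ be nonempty sets such that
\[
 \delta_n=\max_{v,v'\in W_{n+1}}\|f^{(n)}_v-f^{(n)}_{v'}\|\longrightarrow0 .
\]
Then at most one $\mu\in\M(B)$ satisfies $\mu^{(n)}(W_n)\to1$, and such a measure is ergodic.
\end{lemma}

\begin{proof}
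Pick $u_n\in W_{n+1}$. Since $\mu^{(n)}=\sum_v\mu^{(n+1)}_vf^{(n)}_v$, we have
\[
 \|\mu^{(n)}-f^{(n)}_{u_n}\|\le\delta_n+2\bigl(1-\mu^{(n+1)}(W_{n+1})\bigr)\longrightarrow0 .
\]
Thus $\|\mu^{(n)}-\nu^{(n)}\|\to0$ for any two such measures $\mu,\nu$. This sequence is nondecreasing because $F_n$ is stochastic. So it vanishes identically, and $\mu=\nu$.

If $\mu=t\nu+(1-t)\nu'$ with $0<t<1$, then $\nu^{(n)}(W_n)\to1$ as well, whence $\nu=\mu$. So $\mu$ is extreme.
\end{proof}

\section{A criterion of unique ergodicity}\label{sec:unique}

\begin{thm}[{\cite[Theorem 3.1]{BKK19}}]\label{thm:unique}
A Bratteli diagram has exactly one invariant probability measure if and only if some telescoping of it satisfies
\[
 \max_{v,v'\in V_{n+1}}\|f^{(n)}_v-f^{(n)}_{v'}\|\longrightarrow0 .
\]
\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:limit} and from Lemma \ref{lem:unique} with $W_n=V_n$.

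Suppose that $\M(B)=\{\mu\}$. For each $n$ we have $\max_{v\in V_m}\|g^{(m,n)}_v-\mu^{(n)}\|\to0$ as $m\to\infty$, since otherwise Lemma \ref{lem:limit} would produce a second measure. Choose $n_1<n_2<\cdots$ so that all rows of $G_{n_{t+1},n_t}$ lie within $1/t$ of $\mu^{(n_t)}$, and telescope to these levels.
\end{proof}

\section{Ergodic invariant measures in finite rank}\label{sec:finite}

\subsection{Limit measures of vertices}

Let $B$ have rank $k$. Infinitely many levels have exactly $k$ vertices. Identify each of them, in any way, with $K=\{1,\dots,k\}$.

\begin{lemma}\label{lem:generators}
There are an infinite set $N$ of these levels and measures $\nu_v\in\M(B)$, $v\in K$, such that
\begin{equation}\label{eq:rows}
 g^{(m,n)}_v\longrightarrow\nu_v^{(n)}\qquad(m\to\infty,\ m\in N)
\end{equation}
for all $v\in K$ and $n\ge1$. If $\mu\in\M(B)$ and $\alpha$ is any limit point of $(\mu^{(m)})_{m\in N}$, then
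\begin{equation}\label{eq:average}
 \mu=\sum_{v\in K}\alpha_v\,\nu_v .
\end{equation}
In particular, $\M(B)$ is the convex hull of $\nu_1,\dots,\nu_k$.
\end{lemma}

\begin{proof}
For \eqref{eq:rows}, apply Lemma \ref{lem:limit} $k$ times. For \eqref{eq:average}, fix $n$ and pass to the limit in
\[
 \mu^{(n)}=\sum_{v\in K}\mu^{(m)}_v\,g^{(m,n)}_v
\]
along a subsequence on which $\mu^{(m)}\to\alpha$.
\end{proof}

\subsection{The main theorem I}

We use the following notation from \cite{BKK19}. For $n\ge2$, a vertex $w\in V_n$ and a nonempty set $V_{n,j}\subset V_n$, put
\[
 y^{(n)}(w)=g^{(n,1)}_w,\qquad
 a^{(n)}_j=\frac1{|V_{n,j}|}\sum_{w\in V_{n,j}}y^{(n)}(w).
\]
Let $\operatorname{vol}_lS(z_0,\dots,z_l)$ be the $l$-dimensional volume of the simplex spanned by $z_0,\dots,z_l$. It equals $1/l!$ times the square root of the Gram determinant of the vectors $z_i-z_0$, $1\le i\le l$. So it is continuous in the points, and it vanishes exactly when they are affinely dependent.

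\begin{thm}[{cf.\ \cite[Theorem 4.9]{BKK19}}]\label{thm:I}
Let $B$ be any Bratteli diagram of rank $k$, and let $l$ be the number of its ergodic invariant probability measures. Then $1\le l\le k$. After telescoping, each $V_n$, $n\ge1$, has a partition $\{V_{n,1},\dots,V_{n,l},V_{n,0}\}$ with the following properties.
\begin{itemize}
\item[(a)] $V_{n,j}\ne\emptyset$ for $j=1,\dots,l$.
\item[(b)] $|V_{n,j}|$ is independent of $n$ for $j=0,1,\dots,l$.
\item[(c)] For $j=1,\dots,l$,
\[
 \sum_{n\ge1}\Bigl(1-\min_{v\in V_{n+1,j}}f^{(n)}_v(V_{n,j})\Bigr)<\infty .
\]
\item[(d)] For $j=1,\dots,l$,
\[
 \max_{v,v'\in V_{n+1,j}}\|f^{(n)}_v-f^{(n)}_{v'}\|\longrightarrow0 .
\]
\item[(e1)] As $n\to\infty$,
\[
 \max_{w\in V_{n,0}}\operatorname{vol}_lS\bigl(a^{(n)}_1,\dots,a^{(n)}_l,y^{(n)}(w)\bigr)\longrightarrow0 .
\]
\item[(e2)] There is $C>0$ such that $f^{(n)}_v(V_{n,j})<1-C$ for all large $n$, all $v\in V_{n+1,0}$ and all $j=1,\dots,l$.
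\end{itemize}
\end{thm}

\begin{proof}
\emph{The partition.} By Lemma \ref{lem:generators}, $\M(B)$ is the convex hull of $\nu_1,\dots,\nu_k$. Its extreme points are the ergodic measures $\mu_1,\dots,\mu_l$. They therefore occur among the $\nu_v$, and they have the same convex hull. In particular $1\le l\le k$. Put
\[
 U_j=\{v\in K:\nu_v=\mu_j\}\quad(1\le j\le l),\qquad
 U_0=K\setminus(U_1\cup\dots\cup U_l).
\]
The sets $U_1,\dots,U_l$ are nonempty and disjoint.

Apply \eqref{eq:average} to $\mu=\mu_j$. As $\mu_j$ is extreme, every limit point $\alpha$ of $(\mu_j^{(m)})_{m\in N}$ vanishes outside $U_j$. Hence
\begin{equation}\label{eq:concentration}
 \mu_j^{(m)}(U_j)\longrightarrow1\qquad(m\to\infty,\ m\in N).
\end{equation}

\emph{The telescoping.} By \eqref{eq:rows} and \eqref{eq:concentration}, we can choose $n_1<n_2<\cdots$ in $N$, one after another, so that
\[
 \mu_j^{(n_t)}(U_j)\ge1-2^{-t},\qquad
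 \|g_v^{(n_{t+1},n_t)}-\nu_v^{(n_t)}\|\le2^{-t}
\]
for all $t\ge1$, $1\le j\le l$ and $v\in K$. Telescope to these levels and set $V_{n,j}=U_j$. In the new diagram, \eqref{eq:rows} holds along all $m$, and
\begin{equation}\label{eq:main}
 \mu_j^{(n)}(U_j)\ge1-2^{-n},\qquad
 \|f^{(n)}_v-\nu_v^{(n)}\|\le2^{-n}.
\end{equation}

\emph{Proof of \textup{(a)--(d)}.} Properties (a) and (b) hold by construction. For $j\ge1$ and $v,v'\in U_j$ we have $\nu_v=\nu_{v'}=\mu_j$, so \eqref{eq:main} gives
\[
 1-f^{(n)}_v(U_j)\le2^{1-n},\qquad
 \|f^{(n)}_v-f^{(n)}_{v'}\|\le2^{1-n}.
\]
These are (c) and (d).

\emph{Proof of \textup{(e1)} and \textup{(e2)}.} Let $v\in U_0$, and write $\nu_v=\sum_{i=1}^l\beta_{vi}\mu_i$ as a convex combination. Every $\beta_{vi}$ is less than $1$, because $\nu_v\ne\mu_i$.

By \eqref{eq:rows},
\[
 a^{(n)}_j\to\mu_j^{(1)},\qquad
 y^{(n)}(v)\to\nu_v^{(1)}=\sum_i\beta_{vi}\mu_i^{(1)}.
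\]
These $l+1$ limits are affinely dependent, which proves (e1).

By \eqref{eq:main}, $\mu_i^{(n)}(U_j)$ tends to $1$ if $i=j$ and to $0$ otherwise. Hence $f^{(n)}_v(U_j)\to\beta_{vj}<1$. There are only finitely many pairs $(v,j)$, so (e2) follows.
\end{proof}

\begin{remark}\label{rem:regular}
In \cite{BKK19} the matrices are assumed to be nonsingular and to have \emph{regularly vanishing blocks}. The latter condition concerns all sequences of proper subsets $W_n\subset V_n$ for which
\[
 \sum_{v\in W_{n+1}}f^{(n)}_v(V_n\setminus W_n)\longrightarrow0 .
\]
It requires that, for large $n$, the smallest term of this sum be at least a fixed positive multiple of the largest. It is used there to obtain (c). In our proof, (c) comes from the order of choices: we first fix a level at which $\mu_j$ is concentrated on $U_j$, and only then choose the next level.

Our partition has the same meaning as the one in \cite[Theorem 4.4]{BKK19}. The vector $y^{(n)}(v)$ tends to $\mu_j^{(1)}$ for $v\in U_j$, $j\ge1$. For $v\in U_0$ it tends to the first vector of a non-ergodic measure.
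\end{remark}

\section{Ergodic invariant measures in arbitrary rank}\label{sec:arbitrary}

\subsection{Extension of measures from a subdiagram}

Let $W_n\subset V_n$, $n\ge1$, be nonempty sets. Keep the root, the vertices of these sets, and all edges between kept vertices. As in \cite{BKK19}, a \emph{subdiagram} $B'$ obtained in this way is understood to be a Bratteli diagram itself. In particular, every vertex of $W_{n+1}$ receives an edge from $W_n$. Put
\[
 Y_n=\{x\in X_B:\tau_m(x)\in W_m\text{ for all }m\ge n\},\qquad
 \wh X_{B'}=\bigcup_{n\ge1}Y_n .
\]
Then $X_{B'}=Y_1\subset Y_2\subset\cdots$, and $\wh X_{B'}$ consists of the paths that are tail equivalent to a path of $B'$.

We recall the definition of the extension of $\mu\in\M(B')$. Let $p^{(n)}_w$ be the $\mu$-measure of a cylinder of $B'$ ending at $w\in W_n$. For each path $e$ of $B$ from $v_0$ to $w$, a change of initial segment identifies $[e]\cap Y_n$ with such a cylinder, and we transport $\mu$ by this identification. Since $\mu$ is invariant, the resulting measures on the sets $Y_n$ are well defined and compatible. They form the invariant \emph{extension} $\wh\mu$ on $\wh X_{B'}$, with
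\begin{equation}\label{eq:extension}
 \wh\mu|_{X_{B'}}=\mu,\qquad
 \wh\mu(Y_n)=\sum_{w\in W_n}h^{(n)}_wp^{(n)}_w .
\end{equation}
The following criterion is from \cite{ABKK17}.

\begin{lemma}\label{lem:extension}
Put $\theta_n=\max_{v\in W_{n+1}}f^{(n)}_v(V_n\setminus W_n)$. If $\sum_n\theta_n<\infty$, then $\wh\mu$ is finite for every $\mu\in\M(B')$.
\end{lemma}

\begin{proof}
Each $\theta_n$ is less than $1$, so $c=\prod_n(1-\theta_n)>0$. For $w\in W_n$, let $r^{(n)}_w$ be the proportion of paths from $v_0$ to $w$ that lie in $B'$. Then
\[
 r^{(1)}_w=1,\qquad
 r^{(n+1)}_v=\sum_{w\in W_n}f^{(n)}_{vw}r^{(n)}_w\ge(1-\theta_n)\min_{w\in W_n}r^{(n)}_w .
\]
Thus $r^{(n)}_w\ge c$ for all $n$ and $w$. By \eqref{eq:extension},
\[
 c\,\wh\mu(Y_n)\le\sum_{w\in W_n}r^{(n)}_wh^{(n)}_wp^{(n)}_w=\mu(X_{B'})=1 .\qedhere
\]
\end{proof}

\subsection{The main theorem II}

Suppose that each level $V_n$, $n\ge1$, is partitioned into a possibly empty set $V_{n,0}$ and nonempty sets $V_{n,i}$, where $i\in L_n=\{1,\dots,l_n\}$ and $l_n\ge1$. Suppose also that $L_{n+1}$ is partitioned into nonempty sets $L_{n+1}^{(i)}$, $i\in L_n$. We call $i$ the \emph{parent} of each $j\in L^{(i)}_{n+1}$ and write
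\[
 V_{n+1}^{(i)}=\bigcup_{j\in L^{(i)}_{n+1}}V_{n+1,j}.
\]
A \emph{chain} is a sequence $\ii=(i_1,i_2,\dots)$ in which $i_n\in L_n$ is the parent of $i_{n+1}$ for every $n$. Let $\mathcal L$ be the set of chains, and let $B_\ii$ be the subdiagram on the sets $W_n=V_{n,i_n}$. Consider the conditions
\begin{align*}
 \text{(c1)}\quad&\sum_{n\ge1}\eps_n<\infty,\quad\text{where }\
 \eps_n=\max_{i\in L_n}\ \max_{v\in V^{(i)}_{n+1}}f^{(n)}_v(V_n\setminus V_{n,i});\\
 \text{(d1)}\quad&\max_{j\in L_{n+1}}\ \max_{v,v'\in V_{n+1,j}}\|f^{(n)}_v-f^{(n)}_{v'}\|\longrightarrow0;\\
 \text{(e1.1)}\quad&\eta_n=\max_{v\in V_{n+1,0}}f^{(n)}_v(V_{n,0})\longrightarrow0 .
\end{align*}
The last one says that $f^{(n)}_v(V_n\setminus V_{n,0})\to1$ for every choice of vertices $v=v(n)\in V_{n+1,0}$.

The convention that every vertex of $B_\ii$ other than the root receives an edge inside $B_\ii$ is harmless. By (c1), $\eps_n<1$ for all but finitely many $n$. Removing the initial levels by telescoping then secures the convention for all chains at once.

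\begin{thm}[{cf.\ \cite[Theorem 5.4]{BKK19}}]\label{thm:II}
Let $B$ satisfy \textup{(c1)}, \textup{(d1)} and \textup{(e1.1)}. Then:
\begin{enumerate}
\item for each $\ii\in\mathcal L$, every invariant probability measure on $B_\ii$ has a finite extension to $B$;
\item each $B_\ii$ has exactly one invariant probability measure $\mu_\ii$;
\item the normalized extensions $\wh\mu_\ii$, $\ii\in\mathcal L$, are pairwise distinct, and they are precisely the ergodic invariant probability measures on $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $\ii$ and put $W_n=V_{n,i_n}$. Since $W_{n+1}\subset V^{(i_n)}_{n+1}$, Lemma \ref{lem:extension} applies with $\theta_n\le\eps_n$.

(2) If $\mu\in\M(B)$ is carried by $\wh X_{B_\ii}$, then $\mu^{(n)}(W_n)\ge\mu(Y_n)\to1$. By (d1) and Lemma \ref{lem:unique},
\begin{equation}\label{eq:one}
 \text{$\wh X_{B_\ii}$ carries at most one $\mu\in\M(B)$, and any such $\mu$ is ergodic.}
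\end{equation}
So all measures in $\M(B_\ii)$ have the same normalized extension. Restricting it to $X_{B_\ii}$ shows that they coincide. By Lemma \ref{lem:limit}, $\M(B_\ii)$ is nonempty.

(3) The normalized extensions are ergodic by \eqref{eq:one}. Distinct chains differ at all large levels, so the sets $\wh X_{B_\ii}$ are disjoint and the extensions are distinct.

Now let $\mu\in\M(B)$ be ergodic, and put
\[
 A_n=\bigcup_{i\in L_n}\{x:\tau_{n+1}(x)\in V^{(i)}_{n+1},\ \tau_n(x)\notin V_{n,i}\}.
\]
By \eqref{eq:joint},
\[
 \mu(A_n)\le\eps_n,\qquad
 \mu(\tau_n\in V_{n,0})\le\max(\eps_n,\eta_n)\longrightarrow0 .
\]
The first bound and the Borel--Cantelli lemma show that almost every $x$ avoids $A_n$ for all $n\ge n_0(x)$. The second shows that almost every $x$ has $\tau_n(x)\notin V_{n,0}$ for infinitely many $n$.

Take $x$ with both properties. If $n\ge n_0(x)$ and $\tau_{n+1}(x)\in V_{n+1,j}$ with $j\ne0$, then $\tau_n(x)\in V_{n,i}$, where $i\ne0$ is the parent of $j$. We can start this descent from arbitrarily large levels. Hence there is a chain $\ii(x)$ with $\tau_n(x)\in V_{n,i_n(x)}$ for all $n\ge n_0(x)$; that is, $x\in\wh X_{B_{\ii(x)}}$.

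For all large $m$, the index $i_n(x)$ is the level-$n$ ancestor of the index of the set containing $\tau_m(x)$. So each $i_n$ is a tail invariant Borel function, and by ergodicity it is constant almost everywhere. Therefore $\mu$ is carried by a single $\wh X_{B_\ii}$. By \eqref{eq:one}, it is the normalization of $\wh\mu_\ii$.
\end{proof}

The same lemmas give the converse of Theorem \ref{thm:I} for nonsingular matrices.

\begin{corol}[{cf.\ \cite[Corollary 5.6]{BKK19}}]
Suppose that, after telescoping, $B$ has nonsingular $k\times k$ matrices $F_n$ and partitions satisfying \textup{(a)--(d)} and \textup{(e1)} of Theorem \ref{thm:I} for some $l\ge1$. Then $B$ has exactly $l$ ergodic invariant probability measures.
\end{corol}

\begin{proof}
By (b), we may number the vertices so that $V_{n,j}=U_j$ does not depend on $n$. Take $N$ and $\nu_v$ from Lemma \ref{lem:generators}. Fix $j\ge1$, and let $\theta_s$ be the $s$-th term of the series in (c). For $v\in U_j$,
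\[
 g^{(m,n)}_v(U_j)\ge\prod_{s=n}^{m-1}(1-\theta_s)\ge1-\sum_{s\ge n}\theta_s ,
\]
so $\nu_v^{(n)}(U_j)\to1$. By (d) and Lemma \ref{lem:unique}, all $\nu_v$ with $v\in U_j$ equal one ergodic measure $\mu_j$. Also, $\mu_i^{(n)}(U_j)\to0$ for $i\ne j$.

The matrices $G_{n,1}$ are invertible. Hence a linear relation among the first vectors of invariant measures holds at every level. Evaluating such a relation on $U_j$ and letting $n\to\infty$ shows that $\mu_1^{(1)},\dots,\mu_l^{(1)}$ are linearly independent.

Let $w\in U_0$. Passing to the limit along $N$ in (e1), we obtain $\nu_w^{(1)}=\sum_j\beta_j\mu_j^{(1)}$ with real $\beta_j$ of sum $1$. This relation holds at every level, and $\beta_j=\lim_n\nu_w^{(n)}(U_j)\ge0$. So $\M(B)$ is the convex hull of the $l$ distinct ergodic measures $\mu_j$.
\end{proof}

\section{Examples}\label{sec:examples}

Consider the stationary diagram with one edge from the root to each of three vertices and with incidence matrix
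\[
 \tl F=\begin{pmatrix}4&0&0\\1&2&1\\0&0&b\end{pmatrix},\qquad b\in\{3,4\}.
\]
The middle row of $\tl F^{\,d}$ is
\[
 \Bigl(\frac{4^d-2^d}{2},\ 2^d,\ \frac{b^d-2^d}{b-2}\Bigr).
\]
For both values of $b$ we have $\nu_1^{(n)}=(1,0,0)$ and $\nu_3^{(n)}=(0,0,1)$.

If $b=4$, all heights on a level are equal, and $g_2^{(m,n)}\to(\frac12,0,\frac12)$ as $m\to\infty$. Thus $\nu_2=\frac12(\nu_1+\nu_3)$. The partition of Theorem \ref{thm:I} is $U_1=\{1\}$, $U_2=\{3\}$, $U_0=\{2\}$.

If $b=3$, then $g_2^{(m,n)}\to(1,0,0)$, so $\nu_2=\nu_1$. Now $U_1=\{1,2\}$, $U_2=\{3\}$ and $U_0=\emptyset$. The third entry of $g_1^{(m,n)}$ is $0$. The third entry of $g_2^{(m,n)}$ is positive and at most $3^{m-1}/h_2^{(m)}$, which tends to $0$. Taking $W_n=\{1,2\}$ in Remark \ref{rem:regular}, we see that no telescoping of this diagram has regularly vanishing blocks. So Theorem \ref{thm:I} covers diagrams that \cite[Theorem 4.9]{BKK19} does not, even among stationary ones.

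\end{document}
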